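\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dH}{\,\mathrm d\mathcal H^1}
\newcommand{\Rem}{\mathcal R_m}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness and radial symmetry of magnetic skyrmions\\ in disks of arbitrary radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the degree-one minimizer of the local micromagnetic energy is unique and radial in a disk of any radius, with the magnetization pinned on the boundary. This holds for all strengths of the Dzyaloshinskii--Moriya interaction up to and beyond the critical value of the planar problem, and the admissible excess has the optimal order in the radius. The recent theorem of Di Fratta, Muratov, Simon and Slastikov is the case of infinite radius. We also show that calibrations of the type used in the plane do not exist in large disks near the critical value. Instead, we allow the calibration a defect and control it on each level set of the competitor, using the isoperimetric inequality for a parallel curve together with the confinement.
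\end{abstract}

\tableofcontents

\section{Introduction}

Whether a topological soliton inherits the symmetry of its energy is a basic question, and a hard one for vector-valued fields, to which rearrangements and moving planes rarely apply. It often comes in two versions, one in the whole space and one in a ball, and the second does not follow from the first. For the degree-one Ginzburg--Landau vortex, the problem in the plane was solved by Mironescu \cite{mironescu}. The problem in a disk of arbitrary radius \cite[Problem 10]{bbh} was settled only thirty years later \cite{clwy}; see also \cite{in}.

Here we treat the problem in a disk for magnetic skyrmions, the solitons stabilized by the Dzyaloshinskii--Moriya interaction (DMI) \cite{by,rt}. Let $B_R\subset\R^2$ be the disk of radius $0<R\le\infty$ centered at the origin. For $m=(m',m_3):B_R\to\Sph$, consider
\begin{equation}\label{eq:E}
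E(m)=\int_{B_R}e(m)\dd x,\qquad e(m)=|\nabla m|^2+(Q-1)|m'|^2-2\kappa\, m'\cdot\nabla m_3,
\end{equation}
where $Q\ge1$ is the quality factor and $\kappa>0$ is the DMI strength. The admissible class is
\[
\mathcal A_R=\Big\{m:B_R\to\Sph\ :\ m+e_3\in H^1_0(B_R;\R^3),\ \ \frac1{4\pi}\int_{B_R}\omega_m\dd x=1\Big\},
\]
where $\omega_m=m\cdot(\partial_1m\times\partial_2m)$. We call a map \emph{radial} if it has the form
\begin{equation}\label{eq:radial}
m_\theta(x)=-\Big(\frac{x}{|x|}\sin\theta(|x|),\ \cos\theta(|x|)\Big).
\end{equation}

In the plane, existence of minimizers goes back to \cite{melcher,bms}. Di Fratta, Muratov, Simon and Slastikov \cite{dmss} recently proved that for $R=\infty$ the minimizer is radial and unique up to translations in the sharp range $0<\kappa<\frac4\pi\sqrt{Q-1}$. Duan \cite{duan} and Li \cite{li} obtained such results for planar energies with an applied field. All three papers use a calibration, that is, a null Lagrangian lying pointwise below the energy density. In bounded domains, minimizers were shown in \cite{mmss} to exist for weak DMI and to become asymptotically radial in the conformal limit; see \cite{mss} for higher degrees. A symmetry result in disks, for a range of parameters not specified there, is announced in \cite{dmss}. We have not seen that work.

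Our main result extends the theorem of \cite{dmss} to every radius without any loss in the range of $\kappa$.

\begin{theorem}\label{thm:main}
Let $Q\ge1$, $0<R\le\infty$ and
\begin{equation}\label{eq:range}
0<\kappa<\frac4\pi\sqrt{Q-1+\frac{1}{1000\,R^2}}\,.
\end{equation}
Then $E$ has exactly one minimizer in $\mathcal A_R$, up to translations if $R=\infty$. It is smooth and of the form \eqref{eq:radial}, with $\theta(0)=\pi$, $\theta(R)=0$ and $\theta'<0$.
\end{theorem}

The case $R=\infty$ is \cite[Theorem 1.1]{dmss}, and we do not reprove it. For finite $R$ the theorem includes the critical value $\kappa=\frac4\pi\sqrt{Q-1}$, at which the planar problem has no minimizer. It also includes the case $Q=1$. Only the constant $1/1000$ in \eqref{eq:range} can be improved:

\begin{theorem}\label{thm:sharp}
There is a universal constant $C$ with the following property. If $Q\ge1$, $R<\infty$ and
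\[
\kappa\ge\frac4\pi\sqrt{Q-1+\frac C{R^2}}\,,
\]
then no radial map with a nonincreasing profile from $\theta(0)=\pi$ to $\theta(R)=0$ minimizes $E$ in $\mathcal A_R$.
\end{theorem}

The difficult regime in Theorem \ref{thm:main} is that of a large disk and nearly critical $\kappa$. There the skyrmion is a thin circular wall pressed against the boundary, and the method of \cite{dmss} cannot work (Proposition \ref{prop:nocal}). We therefore use a lower bound that is not pointwise. Its error is the signed area enclosed by a curve parallel to a level set of the competitor, and we estimate it one level at a time.

\begin{remark}
We do not determine the exact threshold in a given disk. Nor do we decide whether minimizers beyond it are radial with several walls.
\end{remark}

\section{Setup and strategy}

From now on $R<\infty$ and $K:=Q-1\ge0$. A dilation replaces $(K,\kappa,R)$ by $(1,\kappa/\sqrt K,\sqrt KR)$ when $K>0$, and it preserves all our hypotheses. The energy of a radial map is
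\begin{equation}\label{eq:I}
E(m_\theta)=2\pi\int_0^R\Big(r\theta'^2+\Big(Kr+\frac1r\Big)\sin^2\theta+2\kappa r\theta'\sin^2\theta\Big)\dd r,
\end{equation}
with Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\theta''+\frac{\theta'}r-\Big(K+\frac1{r^2}\Big)\sin\theta\cos\theta+\frac\kappa r\sin^2\theta=0 .
\end{equation}

\begin{definition}
A \emph{monotone profile} is a solution $\theta\in C^\infty([0,R])$ of \eqref{eq:EL} with $\theta(0)=\pi$, $\theta(R)=0$, $\theta'<0$ on $[0,R]$ and $m_\theta\in C^\infty(\overline{B_R})$. We write $\rho:[0,\pi]\to[0,R]$ for its inverse, and
\[
v=-\theta',\qquad w=\frac{\sin\theta}r,\qquad b=v(0)=w(0),\qquad c=v(R)^2 .
\]
\end{definition}

For a monotone profile $\omega_{m_\theta}=vw$, so $m_\theta\in\mathcal A_R$. Monotone profiles exist for all parameters (Lemma \ref{lem:exist}). Hence Theorem \ref{thm:main} follows from the next statement.

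\begin{theorem}\label{thm:disk}
Let $\theta$ be a monotone profile. Assume that $c\le4b^2$, or that
\begin{equation}\label{eq:hyp}
\frac{\pi^2}{16}\kappa^2\le K+\frac{10^{-3}}{R^2}.
\end{equation}
Then $m_\theta$ is the unique minimizer of $E$ in $\mathcal A_R$.
\end{theorem}

\subsection{Calibrations and level sets}

As observed in \cite{dmss}, a calibration on a bounded domain must contain an additive constant. With this modification their argument handles the case $c\le4b^2$, and for that case we claim no new idea. A similar condition on the central slope limits the results of \cite{duan,li}. The condition does fail within the range \eqref{eq:range}.

\begin{proposition}\label{prop:nocal}
Let $K=1$, $R\ge100$ and $|\pi\kappa-4|\le10^{-3}R^{-2}$, and let $\theta$ be a monotone profile. Then $c>4b^2$. Moreover, there are no $\eta\in C^0(\Sph)$, $\Psi\in C^1(\Sph;\R^2)$ and $C_0\in\R$ such that
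\begin{equation}\label{eq:cal}
e(m)\ge2\eta(m)\omega_m+\nabla\cdot\Psi(m)-C_0
\end{equation}
holds pointwise for all smooth maps, with equality for $m_\theta$.
\end{proposition}

We replace the constant $C_0$ by a function $U$ of the polar angle of $m$, equal to $c$ at $-e_3$ and at most $4b^2$ at $e_3$. This produces a defect on every level set on which $U$ varies. A geometric inequality tells us how fast $U$ may vary if the defect is to be absorbed. An integral identity for the profile then shows that under \eqref{eq:hyp} this rate suffices to pass from $4b^2$ to $c$.

The geometric inequality combines two classical ideas. One is Hurwitz's use of parallel curves and the isoperimetric inequality \cite{hurwitz}. The other is the integration by parts that bounds the length of a confined curve by its total curvature \cite{chakerian}. Our inequality is related in spirit to the one between elastic energy and area in \cite{bh,fkn}, which we do not use.

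\subsection{Outline of the paper}

Section \ref{sec:profiles} collects the facts on profiles. Section \ref{sec:identity} gives the energy identity, Section \ref{sec:level} the level set inequality, and Section \ref{sec:weight} the construction of $U$. The results above are proved in Section \ref{sec:proofs}. Within each section the statements come first and the proofs follow.

\section{Radial profiles}\label{sec:profiles}

In terms of $v$ and $w$, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:vw}
v'=-\frac{v+w\cos\theta}r-K\sin\theta\cos\theta+\kappa w\sin\theta,\qquad w'=-\frac{w+v\cos\theta}r .
\end{equation}

\begin{lemma}\label{lem:exist}
For all $K\ge0$, $\kappa>0$ and $R>0$ there is a monotone profile. Every monotone profile satisfies $v>w$ on $(0,R]$.
\end{lemma}

In the rest of this section $\theta$ is a monotone profile. The function $T:=r(v^2-w^2-K\sin^2\theta)$ satisfies $T(0)=0$, $T(R)=cR$ and, by \eqref{eq:vw},
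\begin{equation}\label{eq:T}
T'=w^2-v^2-K\sin^2\theta+2\kappa v\sin^2\theta .
\end{equation}
Integrating gives
\begin{equation}\label{eq:balance}
cR=\pi\kappa+\int_0^R(w^2-v^2-K\sin^2\theta)\dd r .
\end{equation}
For $K=1$ we write this as
\begin{equation}\label{eq:Z}
cR=\delta+\int_0^RZ\dd r,\qquad \delta:=\pi\kappa-4,\qquad Z:=w^2-(v-\sin\theta)^2 .
\end{equation}

\begin{lemma}\label{lem:core}
We have $w^2\le b^2\exp\big(\frac14(K+\frac{\kappa^2}8)r^2\big)$. If $\frac{\pi^2}{16}\kappa^2\le K+\gamma R^{-2}$ with $\gamma\ge0$, then
\begin{equation}\label{eq:small}
cR\le\int_0^R\Big(1+\gamma\frac{r^2}{R^2}\Big)w^2\dd r .
\end{equation}
If \eqref{eq:hyp} holds, $r_1\le R$ and $\sqrt Kr_1\le3.03$, then
\begin{equation}\label{eq:core}
\int_0^{r_1}w^2\dd r\le3.8\,b^2r_1 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Z}
If $K=1$, $R\ge3$ and $|\delta|\le0.002R^{-2}$, then $\int_0^RZ_+\dd r\ge0.4R^{-2}$, where $Z_+=\max\{Z,0\}$.
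\end{lemma}

The next lemma adapts the comparison arguments of \cite[Proposition 6.1]{dmss} and \cite{duan}.

\begin{lemma}\label{lem:barrier}
Let $U>0$ be a constant, let $W=\sqrt{K\sin^2\theta+U}$, and let $h$ be one of the two functions $h_\pm=w\pm(v-W)$.
\begin{enumerate}
\item[(a)] If $0\le r_1<r_2\le R$ and $h(r_1),h(r_2)\ge0$, then $h>0$ on $(r_1,r_2)$.
\item[(b)] If $h(r_1)=h'(r_1)=0$ for some $r_1\in(0,R)$, then $h<0$ on $(0,R)\setminus\{r_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
For any solution of \eqref{eq:EL}, the function $\Pi:=r^2v^2-\sin^2\theta$ satisfies
\[
\Pi'=2rv\sin\theta\,(\kappa\sin\theta-Kr\cos\theta).
\]
For a monotone profile, the last factor is positive while $\pi>\theta\ge\pi/2$. Afterwards it has the sign of the decreasing function $\kappa\tan\theta-Kr$. So $\Pi$ first increases and then possibly decreases. Since $\Pi(0)=0$ and $\Pi(R)=cR^2>0$, we get $v>w$ on $(0,R]$.

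For existence we shoot from the origin. With $\theta=\pi-rf$, equation \eqref{eq:EL} becomes $f''+3f'/r=G(r^2,f)$ for an entire function $G$. For each $b\ge0$ this has a unique smooth even solution with $f(0)=b$. It is global, and it depends continuously on $(b,K,\kappa)$ in $C^1_{\rm loc}$. Call the resulting angle $\theta_b$. The map $m_{\theta_b}$ is smooth because $f$ is even.

Let $\mathcal B$ be the set of $b>0$ for which $\theta_b$ has a first zero $R(b)$ and $\theta_b'<0$ on $[0,R(b)]$. This set is open, and $R(b)$ is continuous on it.

\emph{Step 1: Large $b$ belong to $\mathcal B$, and $R(b)\to0$ as $b\to\infty$.} We have $\theta_b(r/b)\to\pi-2\arctan(r/2)$ in $C^1_{\rm loc}$. Hence $\theta_b$ decreases to $\pi/2$ at a radius $a$ with $ab\to2$, and
\[
\Pi(a)\ge2\kappa\int_0^arv\sin^2\theta\dd r\ge2\varepsilon a
\]
with $\varepsilon>0$ independent of large $b$. For $r\ge a$, as long as $\Pi>0$ and $\theta>0$, we have $v>w$. This gives $\tan(\theta/2)\le a/r$ and $\sin\theta\le2a/r$, and so
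\[
\Pi(r)-\Pi(a)\ge K\int_a^rs^2(\sin^2\theta)'\dd s\ge-Ka^2\big(1+8\log(r/a)\big).
\]
For large $b$, therefore, $\Pi\ge\varepsilon a$ as long as $a\le r\le1$ and $\theta>0$. In this range $r\theta'\le-\sqrt{\varepsilon a}$, and $\theta\le2\sqrt a$ once $r\ge\sqrt a$. Thus $\theta_b$ vanishes, with negative slope, at a radius not exceeding $\exp(2/\sqrt\varepsilon)\sqrt a$.

\emph{Step 2: Every radius is attained.} Let $(b_0,\infty)$ be the unbounded component of $\mathcal B$. Suppose that $R(b_j)\to R_0<\infty$ for some $b_j\downarrow b_0$. Then $\theta_{b_0}(R_0)=0$, so $b_0>0$. Also $v\ge w\ge0$ on $[0,R_0]$ for $\theta_{b_0}$. At a zero of $v$ we would have $\sin\theta_{b_0}=0$, and $\theta_{b_0}$ would be constant. Hence $b_0\in\mathcal B$, a contradiction. So $R(b)$ takes every value in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $q=v/w\ge1$ and $\zeta=-q\cos\theta$. By \eqref{eq:vw} we have $rw'/w=\zeta-1$ and $rq'=(q^2-1-Kr^2)\cos\theta+\kappa r\sin\theta$. Hence
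\begin{align*}
r\zeta'&=1-\zeta^2+Kr^2\cos^2\theta-\kappa r\sin\theta\cos\theta-(1+q^2)\sin^2\theta\\
&\le2(1-\zeta)+\Big(K+\frac{\kappa^2}8\Big)r^2 .
\end{align*}
Thus $(r^2(\zeta-1))'\le(K+\kappa^2/8)r^3$, and two integrations give the bound on $w$.

With $\tilde K=K+\gamma R^{-2}$ we have
\[
\pi\kappa\le4\sqrt{\tilde K}=\int_0^R2\sqrt{\tilde K}\,v\sin\theta\dd r\le\int_0^R(v^2+\tilde K\sin^2\theta)\dd r .
\]
So \eqref{eq:balance} gives \eqref{eq:small}. Under the hypotheses of \eqref{eq:core} we have $\frac14(K+\kappa^2/8)r_1^2<2.8$, and \eqref{eq:core} follows from
\[
\int_0^1\exp(2.8x^2)\dd x=\sum_{j\ge0}\frac{2.8^j}{j!\,(2j+1)}=3.73\ldots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Let $I=\int_0^RZ_+\dd r$. We may assume $I\le0.4$. By \eqref{eq:T},
\[
T(r)=\int_0^rZ\dd s-J(\theta(r)),\qquad J(\theta):=2\int_\theta^\pi\sin t\,(1-\kappa\sin t)\dd t .
\]
By \eqref{eq:Z} we have $-I-|\delta|\le\int_0^rZ\dd s\le I$. Moreover $J(\pi/2)=-\delta/2$, and $|J'|\le0.56$ on $[\pi/3,2\pi/3]$ because $1.27\le\kappa\le1.28$.

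For $\theta$ in this interval it follows that $|T|\le0.71<\sin^2\theta$. So $\xi:=T/(2\sin^2\theta)$ satisfies $|\xi|\le\frac12$. The definition of $T$ now gives $v^2=(\sin\theta+\xi w)^2+(1-\xi^2)w^2$. Hence $v\le(1+r)w$ and
\[
Z=2\sin\theta\,(v-\sin\theta-\xi w)\ge\frac{3w^2\sin\theta}{4v}.
\]
Therefore
\[
I\ge\int_{\pi/3}^{2\pi/3}\frac Zv\dd\theta\ge\frac3{4(1+R)^2}\ge\frac{0.4}{R^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
From \eqref{eq:vw} and $W'=-Kv\sin\theta\cos\theta/W$ we obtain
\begin{gather*}
h_\pm'=\Big(\frac{K\sin\theta\cos\theta}W-\frac{1\pm\cos\theta}r\Big)h_\pm+\frac{\sin^2\theta}rF_\pm(\theta),\\
F_\pm(\theta)=\pm\kappa\mp\frac W{1\mp\cos\theta}-\frac{K\cos\theta}W .
\end{gather*}
Regarding $W$ as a function of $\theta\in(0,\pi)$, we have
\begin{gather*}
\frac{\dd}{\dd\theta}\frac W{1-\cos\theta}=-\frac{\sin\theta\,(U+K(1-\cos\theta))}{W(1-\cos\theta)^2}<0,\\
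\frac{\dd}{\dd\theta}\frac{\cos\theta}W=-\frac{(U+K)\sin\theta}{W^3}<0 .
\end{gather*}
So $F_+$ is strictly increasing in $\theta$, and so is $F_-(\theta)=-F_+(\pi-\theta)$. Both are thus strictly decreasing in $r$.

Let $j>0$ be an integrating factor for the equation of $h$ on $(0,R]$. It extends continuously to $r=0$, with $j\asymp1$ for $h_+$ and $j\asymp r^2$ for $h_-$. Then $(jh)'$ has the sign of $F_\pm$ on $(0,R)$. So $jh$ first strictly increases and then strictly decreases, where one of the two phases may be absent. This gives (a). In case (b) we have $F_\pm(\theta(r_1))=0$, so $r_1$ is the strict maximum point of $jh$.
\end{proof}

\section{The energy identity}\label{sec:identity}

Let $m\in\mathcal A_R$. On $O_m:=\{m\ne\pm e_3\}$ we write
\[
m=-(n\sin\theta_m,\cos\theta_m),\qquad \theta_m\in(0,\pi),\qquad n=(\cos\phi,\sin\phi).
\]
The angle $\phi$ enters only through the vector $\sin\theta_m\nabla\phi$, whose components are $-n^\perp\cdot\partial_im'$. Here $\perp$ is the counterclockwise rotation by a right angle. On $O_m$ we have
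\begin{equation}\label{eq:polar}
\begin{aligned}
e(m)&=|\nabla\theta_m|^2+\sin^2\theta_m\big(|\nabla\phi|^2+K+2\kappa\,n\cdot\nabla\theta_m\big),\\
\omega_m&=-\sin\theta_m\det(\nabla\theta_m,\nabla\phi).
\end{aligned}
\end{equation}
Outside $O_m$ we have $\nabla m=0$ almost everywhere, and we set $\theta_m=0$ or $\theta_m=\pi$ accordingly.

Fix a monotone profile $\theta$. Functions of $r$ are also regarded as functions of the level $t\in[0,\pi]$, through $r=\rho(t)$.

\begin{definition}
A \emph{weight} is a continuous, nondecreasing, piecewise $C^1$ function $U:[0,R]\to(0,\infty)$ with $U(R)=c$ such that $W:=\sqrt{K\sin^2\theta+U}$ satisfies $|v-W|<w$ on $(0,R)$. For a weight we set
\[
\eta=\frac{v^2+w^2-W^2}{2vw},\qquad P=v-\eta w,\qquad H=w-\eta v,\qquad \mu=\frac{rU'}v\ge0 .
\]
\end{definition}

Since $w<v$, the numbers $v,w,W$ are the sides of a nondegenerate triangle, as in \cite{duan}. In other words, $|\eta|<1$ on $(0,R)$. We record that
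\begin{equation}\label{eq:triangle}
\begin{gathered}
W^2-H^2=(1-\eta^2)v^2,\qquad W^2-P^2=(1-\eta^2)w^2,\\
2v(W-P)=w^2-(v-W)^2 .
\end{gathered}
\end{equation}
As in \cite{dmss}, the deviation of $m$ from the radial map is measured on $O_m$ by
\begin{gather*}
X=\nabla\theta_m+vn,\qquad Y=\sin\theta_m\nabla\phi-wn^\perp,\\
\Rem=|X|^2+|Y|^2+2\eta\det(X,Y)\ge(1-|\eta|)(|X|^2+|Y|^2),
\end{gather*}
with all coefficients evaluated at the level $t=\theta_m(x)$.

Now let $m\in\mathcal A_R\cap C^\infty(\overline{B_R})$. By Sard's theorem, almost every $t\in(0,\pi)$ is a regular value of $\theta_m$. Then $\Omega_t:=\{\theta_m>t\}\Subset B_R$ is bounded by a finite union $\Gamma_t$ of smooth closed curves. Let $\nu$ be the outer normal and $\tau=\nu^\perp$, and set
\[
\Delta_t:=\frac1{\pi\rho(t)^2}\Big(\rho(t)\int_{\Gamma_t}n\cdot\nu\dH-|\Omega_t|-\pi\rho(t)^2\Big).
\]

\begin{proposition}\label{prop:identity}
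Let $U$ be a weight and $m\in\mathcal A_R\cap C^\infty(\overline{B_R})$. For every regular value $t$,
\begin{equation}\label{eq:winding}
\int_{\Gamma_t}\partial_\tau\phi\dH=2\pi .
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
E(m)-E(m_\theta)=\int_{O_m}\Rem\dd x+\int_{B_R\setminus O_m}U\dd x-\pi\int_0^\pi\mu\,\rho\,\Delta_t\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The form $(\cos\theta_m+1)\dd\phi$ is smooth on $\overline{\Omega_t}$, and $(\cos\theta_m-1)\dd\phi$ is smooth on $\overline{B_R}\setminus\Omega_t$ and vanishes on $\partial B_R$. Both have differential $\omega_m\dd x$. Stokes' theorem gives $4\pi=2\int_{\Gamma_t}\dd\phi$, which is \eqref{eq:winding}.

Let $G(t):=2H\sin t=rU-T$. This is a Lipschitz function vanishing at $t=0$ and $t=\pi$. By \eqref{eq:T} and $2vP=v^2-w^2+W^2$,
\[
\frac{\dd G}{\dd t}=2\kappa\sin^2t-2P-\mu .
\]
Hence $G(\theta_m)n$, extended by zero outside $O_m$, is Lipschitz and vanishes on $\partial B_R$. Its divergence integrates to zero over $O_m$, where it equals
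\[
\nabla\cdot(Gn)=(2\kappa\sin^2\theta_m-2P-\mu)\,n\cdot\nabla\theta_m+2H\sin\theta_m\,n^\perp\cdot\nabla\phi .
\]
Expanding the definition of $\Rem$ gives
\begin{equation}\label{eq:expand}
\Rem=|\nabla m|^2+W^2-2\eta\,\omega_m+2P\,n\cdot\nabla\theta_m-2H\sin\theta_m\,n^\perp\cdot\nabla\phi .
\end{equation}
Adding the last two formulas and using \eqref{eq:polar}, we find almost everywhere on $O_m$
\[
e(m)+U=\Rem+2\eta\,\omega_m+\nabla\cdot(Gn)+\mu\,n\cdot\nabla\theta_m .
\]

We now integrate. On $\Gamma_t$ we have $\omega_m=|\nabla\theta_m|\sin t\,\partial_\tau\phi$. The coarea formula, \eqref{eq:winding} and $\dd U/\dd t=-\mu/\rho$ yield
\begin{gather*}
\int_{O_m}\eta\,\omega_m\dd x=2\pi\int_0^\pi\eta\sin t\dd t,\qquad
\int_{B_R}U\dd x=c\pi R^2-\int_0^\pi\frac\mu\rho|\Omega_t|\dd t,\\
\int_{O_m}\mu\,n\cdot\nabla\theta_m\dd x=-\int_0^\pi\mu\int_{\Gamma_t}n\cdot\nu\dH\dd t .
\end{gather*}
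So $E(m)$ equals the right-hand side of \eqref{eq:identity} plus a constant independent of $m$. For $m=m_\theta$ that right-hand side vanishes, so the constant is $E(m_\theta)$.
\end{proof}

\section{The level set inequality}\label{sec:level}

The defect in \eqref{eq:identity} is controlled by the following proposition. We put
\[
\chi:=\frac{3r}{2R+r}\in(0,1]\qquad(0<r\le R).
\]
The arithmetic--geometric mean inequality gives $\chi^3\le(r/R)^2$.

\begin{proposition}\label{prop:level}
Let $U$ be a weight and $m\in\mathcal A_R\cap C^\infty(\overline{B_R})$. Let $t\in(0,\pi)$ be a regular value of $\theta_m$ at which $w\le W/3$. Then
\[
\int_{\Gamma_t}\frac{\Rem}{|\nabla\theta_m|}\dH\ge2.02\,\pi\rho\,\chi\,(W-P)\,\Delta_t .
\]
\end{proposition}

Nothing is assumed about the topology of $\Omega_t$ or about the angle between $n$ and $\nu$. The proof ends with an elementary inequality.

\begin{lemma}\label{lem:elem}
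Let $\frac23\le v\le\frac43$, $0<\chi\le1$ and $L=s+2v$, with $\chi L\ge3.8$. If $y\ge\chi^{3/2}vs/L$ and $u\ge s-1$, then
\[
u+y^2\frac{(u+4)^2}u\ge1.05\,\chi L .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:level}]
On $\Gamma_t$ write $n=\nu\cos\alpha+\tau\sin\alpha$ and $k=\rho\,\partial_\tau\phi$. Set
\[
\av f=\frac1{\pi\rho}\int_{\Gamma_t}f\dH,\qquad l=\av{\cos\alpha},\qquad s=l-2,\qquad a=\frac{|\Omega_t|}{\pi\rho^2}.
\]
Then $\av k=2$ by \eqref{eq:winding}, and $\Delta:=\Delta_t=s+1-a$. Since $\Rem\ge0$ and $W>P$, we may assume that
\[
0<\Delta\le s+1 .
\]

\emph{Step 1: Eliminating the normal derivatives.} Let $g=|\nabla\theta_m|$, so that $\nabla\theta_m=-g\nu$, and write $\sin t\,\nabla\phi=wk\,\tau+p\,\nu$. Then $\omega_m=gwk$. With $\beta=v\sqrt{1-\eta^2}$, formulas \eqref{eq:expand} and \eqref{eq:triangle} give
\[
\Rem=g^2+(wk-H\cos\alpha)^2+\beta^2+(p+H\sin\alpha)^2-2g(\eta wk+P\cos\alpha).
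\]
Introduce the vector
\[
z=(wk-H\cos\alpha,\ \beta\cos\alpha,\ \beta\sin\alpha)\in\R^3 .
\]
Then $\Rem/g\ge2(|z|-\eta wk-P\cos\alpha)$, and the average $\av{\eta wk+P\cos\alpha}$ equals $N:=2v+Ps$. So it suffices to prove
\begin{equation}\label{eq:goal}
\av{|z|}\ge N+1.01\,\chi\,(W-P)\Delta .
\end{equation}
This inequality is homogeneous in $(v,w,W)$, so we normalize $W=1$. Then $w\le\frac13$ and $\frac23\le v\le\frac43$. Also $P>0$, and $N>0$ because $s>-1$. Put
\[
\varepsilon=1-P,\qquad \Sigma^2=1-P^2=\varepsilon(2-\varepsilon),\qquad L=s+2v .
\]
By \eqref{eq:triangle} we have $\beta w=v\Sigma$, $0<\varepsilon\le0.06$ and $2v\varepsilon\le\frac19$.

\emph{Step 2: Parallel curves.} For $\sigma>0$ consider the system of closed curves $\gamma_\sigma=x/\rho-\sigma n$, $x\in\Gamma_t$. Its total length is $\pi\Lambda_\sigma$, where
\[
\Lambda_\sigma=\av{|\tau-\sigma kn^\perp|},\qquad |\tau-\sigma kn^\perp|^2=(\sigma k-\cos\alpha)^2+\sin^2\alpha .
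\]
Write $\bar x=x/\rho$. Green's formula, an integration by parts and \eqref{eq:winding} give
\begin{gather*}
\oint\det(\bar x,\dd\bar x)=2\pi a,\qquad\oint\det(n,\dd n)=2\pi,\\
\oint\det(n,\dd\bar x)=\oint\det(\bar x,\dd n)=\pi l .
\end{gather*}
Thus the total signed area of $\gamma_1$ is $\pi(a-l+1)=-\pi\Delta$. The signed area of a closed curve, simple or not, is at most its squared length divided by $4\pi$ in absolute value \cite{hurwitz}. Summing over the components, we get
\begin{equation}\label{eq:iso}
\Lambda_1^2\ge4\Delta .
\end{equation}
Next, $\oint\det(\bar x,\dd\gamma_\sigma)=\pi(2a-\sigma l)$, and $|\bar x|\le R/\rho$. When $l>0$ we may take $\sigma=l/2$. Since $l^2-4a=s^2+4\Delta$, we obtain
\begin{equation}\label{eq:conf}
\Lambda_{l/2}\ge\frac\rho{2R}(s^2+4\Delta).
\end{equation}

\emph{Step 3: Two lower bounds for $\av{|z|}$.} For $\sigma\ge1$ let $z_\sigma=(w-H\sigma,\beta\sigma,0)$. Then
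\[
|z_\sigma|^2=v^2+2vP(\sigma-1)+(\sigma-1)^2\ge v^2\ge w^2 ,
\]
and consequently
\[
|z\times z_\sigma|^2=\beta^2w^2(\sigma k-\cos\alpha)^2+\beta^2|z_\sigma|^2\sin^2\alpha\ge v^2\Sigma^2|\tau-\sigma kn^\perp|^2 .
\]
Split $z$ into its parts parallel and perpendicular to $z_\sigma$. Minkowski's inequality gives
\[
\av{|z|}^2\ge\frac{(\av z\cdot z_\sigma)^2+v^2\Sigma^2\Lambda_\sigma^2}{|z_\sigma|^2}.
\]
Define
\[
S:=\frac{\av{|z|}^2-N^2}{\Sigma^2\Delta}.
\]
For $\sigma=1$ we have $|z_1|=v$ and $\av z\cdot z_1=vN$. So \eqref{eq:iso} gives
\begin{equation}\label{eq:S1}
S\ge4 .
\end{equation}
If $s\ge0$, we can also take $\sigma=l/2$. Then $\av z\cdot z_\sigma=2|z_\sigma|^2$ and $4|z_\sigma|^2=N^2+\Sigma^2s^2\le L^2$. So \eqref{eq:conf} gives
\[
S\Delta\ge s^2+\frac{v^2\rho^2}{L^2R^2}(s^2+4\Delta)^2 .
\]
For $s>0$ this says that
\begin{equation}\label{eq:S2}
S\ge u+y^2\frac{(u+4)^2}u,\qquad u:=\frac{s^2}\Delta\ge s-1,\qquad y:=\frac\rho R\,\frac{vs}L\ge\chi^{3/2}\frac{vs}L .
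\end{equation}

\emph{Step 4: Conclusion.} Let $\lambda=1.01$. After squaring, \eqref{eq:goal} becomes
\[
S\ge\lambda\chi\,\frac{2N+\lambda\chi\varepsilon\Delta}{2-\varepsilon}.
\]
Since $\chi\Delta\le s+1$, the right-hand side is at most
\[
\lambda^2\chi\,\frac{4v+2Ps+\varepsilon(s+1)}{2-\varepsilon}
=\lambda^2\chi\Big(L+\frac{\varepsilon+2v\varepsilon}{2-\varepsilon}\Big)\le\lambda^2\chi(L+0.09).
\]
If $\chi L\le3.8$, this is less than $4$, and we conclude by \eqref{eq:S1}. Otherwise it is at most $1.05\,\chi L$, and $s>1$. We then conclude by \eqref{eq:S2} and Lemma \ref{lem:elem}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
Note that $L\ge3.8$, so $s>1$ and $u>0$.

\emph{Case $s\le3$.} The point $(v,s)$ lies in the quadrilateral with vertices $(\frac43,\frac{17}{15})$, $(\frac23,\frac{37}{15})$, $(\frac23,3)$ and $(\frac43,3)$. At these vertices $20vs$ is at least $30,32,40,80$, while $L^{5/2}$ is at most $29,29,40,77$, respectively. The function $(20vs)^{2/5}-L$ is concave, so $20vs\ge L^{5/2}$ on the whole quadrilateral. Hence
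\[
y\ge\frac{(\chi L)^{3/2}}{20}\ge0.097\,\chi L\ge0.36 ,
\]
and
\[
u+y^2\frac{(u+4)^2}u\ge u+\frac{16y^2}u+8y^2\ge8y(1+y)\ge1.05\,\chi L .
\]

\emph{Case $s\ge3$.} Now $y^2\ge\chi^3y_0^2$, where $y_0=3v/(3+2v)\ge\frac6{13}$. Since $(u+4)^2/u\ge u/4+14.9$, the left-hand side of the claim is at least
\[
\Big(1+\frac{\chi^3}{20}\Big)u+14.9\,\chi^3y_0^2 .
\]
We have $u\ge(L-3.8/\chi)+(3.8/\chi-2v-1)$, and both brackets are nonnegative. Also $1+\chi^3/20\ge\max\{1,1.05\chi\}$. So the left-hand side is at least
\[
1.05\,\chi L-(5+2v)+\frac{3.8}\chi+14.9\,\chi^3y_0^2 .
\]
By the arithmetic--geometric mean inequality, the last two terms add up to at least
\[
4\Big(\frac{3.8}3\Big)^{3/4}14.9^{1/4}\sqrt{y_0}\ge9.38\sqrt{y_0}.
\]
This is a concave function of $v$. It exceeds $6.37$ at $v=\frac23$ and $7.88$ at $v=\frac43$, so it is at least $5+2v$.
\end{proof}

\section{Building a weight}\label{sec:weight}

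It remains to find a weight that varies no faster than Proposition \ref{prop:level} allows.

\begin{proposition}\label{prop:weight}
Under the hypotheses of Theorem \ref{thm:disk} there is a weight $U$ such that at almost every level either $\mu=0$, or
\begin{equation}\label{eq:rate}
w\le W/3\qquad\text{and}\qquad\mu\le2.01\,\chi\,(W-P).
\end{equation}
\end{proposition}

\begin{proof}
Throughout we write
\[
h_\pm=w\pm(v-W),\qquad Z_U:=h_+h_-=w^2-(v-W)^2 .
\]
Being a weight requires $h_\pm>0$ on $(0,R)$.

Suppose first that $c\le4b^2$, and take $U\equiv c$. Then $h_+(0)=2b-\sqrt c\ge0$, $h_-(0)=\sqrt c$ and $h_\pm(R)=0$. By Lemma \ref{lem:barrier}(a), $U$ is a weight, and $\mu=0$.

Now suppose that $c>4b^2$ and that \eqref{eq:hyp} holds. Let $r_0=3.03$. If $\sqrt KR\le r_0$, then \eqref{eq:small} and \eqref{eq:core} give $c\le1.001\cdot3.8\,b^2<4b^2$, which is excluded. So we may rescale to $K=1$ and $R>r_0$.

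Then $\delta\le0.002R^{-2}$. Equation \eqref{eq:Z}, together with Lemma \ref{lem:Z} when $\delta>0$, gives
\begin{equation}\label{eq:budget}
cR\le1.005\int_0^RZ_+\dd r .
\end{equation}
Set $U=4b^2$ on $[0,r_0]$. For $r\ge r_0$, let $U$ solve
\begin{equation}\label{eq:U}
U'=1.005\,\frac{3\,(Z_U)_+}{2R+r}
\end{equation}
until it reaches the value $c$, if it ever does, and keep it equal to $c$ afterwards. The right-hand side of \eqref{eq:U} is bounded and Lipschitz in $U\ge4b^2$, so $U$ is well defined on $[0,R]$.

\emph{Step 1: $h_+\ge0$.} We have $h_+(0)=0$ and $h_+(R)=\sqrt c-\sqrt{U(R)}\ge0$. So $h_+$ would vanish at both ends of any component of $\{h_+<0\}$. On such a component $h_-=2w-h_+>0$. Hence $Z_U<0$ there, and $U$ is constant. This contradicts Lemma \ref{lem:barrier}(a).

\emph{Step 2: $U(R)=c$.} Suppose not. Then \eqref{eq:U} holds on all of $[r_0,R]$. By Step 1 we have $v\ge W-w$, and so
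\begin{equation}\label{eq:ZU}
Z-Z_U=(W-\sin\theta)(W+\sin\theta-2v)\le2w(W-\sin\theta)\le\frac Ur .
\end{equation}
Since $1.005/r_0\le\frac13$, it follows that on $[r_0,R]$
\[
\Big(\frac{2R+r}3\,U\Big)'=1.005\,(Z_U)_++\frac U3\ge1.005\,Z_+ .
\]
At $r_0$, estimate \eqref{eq:core} and $Z_+\le w^2$ give
\[
\frac{2R+r_0}3\,U(r_0)\ge4b^2r_0\ge1.005\int_0^{r_0}Z_+\dd r .
\]
Hence $RU(R)\ge1.005\int_0^RZ_+\dd r\ge cR$ by \eqref{eq:budget}, a contradiction.

\emph{Step 3: $h_\pm>0$ on $(0,R)$.} We now know that $h_-(0)=2b$ and $h_-(R)=0$. So the argument of Step 1 also gives $h_-\ge0$.

Suppose that one of the functions $h_\pm$ vanishes at some $r_1\in(0,R)$. Then $Z_U(r_1)=0$. Since $0\le U'\le C(Z_U)_+$ almost everywhere, $U$ is differentiable at $r_1$ with $U'(r_1)=0$. Let $\tilde h_\pm$ be the corresponding function formed with the constant $U(r_1)$. It has the same value and derivative at $r_1$ as $h_\pm$, and both vanish because $r_1$ is a minimum point. By Lemma \ref{lem:barrier}(b), $\tilde h_\pm<0$ on both sides of $r_1$. But $U$ is nondecreasing, so $\tilde h_+\ge h_+\ge0$ to the right of $r_1$, and $\tilde h_-\ge h_-\ge0$ to the left of $r_1$. In either case we have a contradiction.

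Thus $U$ is a weight. Where $\mu>0$ we have $r\ge r_0$, so $W\ge\sin\theta=rw\ge3w$. There \eqref{eq:U} and \eqref{eq:triangle} give $\mu=1.005\,\chi Z_U/v=2.01\,\chi(W-P)$.
\end{proof}

\begin{remark}
The constant in \eqref{eq:range} is far from optimal in small disks. If $Q=1$ and $\kappa R\le3$, then Lemma \ref{lem:core} gives $c\le(1+3\pi^2/16)\exp(9/32)\,b^2<4b^2$, so Theorem \ref{thm:disk} applies.
\end{remark}

\section{Proof of the main theorem}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Let $U$ be the weight from Proposition \ref{prop:weight}. For smooth $m\in\mathcal A_R$, Proposition \ref{prop:level}, the bound \eqref{eq:rate} and the coarea formula give
\[
\pi\int_0^\pi\mu\rho\,\Delta_t\dd t\le\frac{201}{202}\int_0^\pi\int_{\Gamma_t}\frac{\Rem}{|\nabla\theta_m|}\dH\dd t\le\frac{201}{202}\int_{O_m}\Rem\dd x .
\]
By \eqref{eq:identity},
\begin{equation}\label{eq:final}
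E(m)-E(m_\theta)\ge\frac1{202}\int_{O_m}\Rem\dd x .
\end{equation}

Every $m\in\mathcal A_R$ is a strong $H^1$ limit of smooth maps in $\mathcal A_R$. To see this, extend $m$ by $-e_3$, contract it slightly, mollify, and project onto $\Sph$ as in \cite{su}. The degree is continuous and integer-valued, so it eventually equals one. The energy converges, and along a subsequence the maps and their gradients converge almost everywhere. By Fatou's lemma, \eqref{eq:final} therefore holds on all of $\mathcal A_R$. In particular, $m_\theta$ is a minimizer.

The equality case follows \cite{dmss,li}. If $m$ is any minimizer, then $X=Y=0$ almost everywhere on $O_m$. Hence $\nabla m$ is bounded, and $m$, extended by $-e_3$, is Lipschitz on $\R^2$. The set $O_m$ is then open, and it is nonempty because the degree is one. On $O_m$ we have $\nabla\theta_m=-vn$, $\nabla\phi=n^\perp/\rho$ and $\dd\rho/\dd t=-1/v$. So
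\[
\nabla\big(x-\rho(\theta_m)n\big)=\mathrm{Id}-n\otimes n-n^\perp\otimes n^\perp=0 .
\]
On a component $O$ of $O_m$ we thus have $x-\rho(\theta_m)n=x_0$ for some $x_0\in\R^2$. This means that $O\subset B_R(x_0)\setminus\{x_0\}$ and that $m=m_\theta(\cdot-x_0)$ on $O$. By continuity $O$ is relatively closed in this punctured disk, so it is the whole punctured disk. Since $O\subset B_R$, we get $x_0=0$ and $m=m_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $R<\infty$, combine Lemma \ref{lem:exist} with Theorem \ref{thm:disk}. For $R=\infty$, the statement is \cite[Theorem 1.1]{dmss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Rescale to $R=1$. Put $k=\sqrt K$ and $\kappa_c=4k/\pi$, and let $E_c$ be the energy with $\kappa_c$ in place of $\kappa$. We have $E_c\ge0$ on $\mathcal A_R$. This is trivial for $k=0$. For $k>0$ it follows by extension from \cite[Proposition 7.1]{dmss}, which states that the critical energy of every degree-one map in the plane is positive.

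For nonincreasing $\theta$, formula \eqref{eq:I} gives
\[
E(m_\theta)=E_c(m_\theta)-4\pi(\kappa-\kappa_c)\int_0^1r|\theta'|\sin^2\theta\dd r .
\]
If $\theta$ runs from $\pi$ to $0$, the integral is at most $\pi/2$. So $E(m_\theta)\ge-2\pi^2(\kappa-\kappa_c)$.

We compare this with a profile having three walls. Let $\vartheta=3\pi$ on $[0,\frac12]$, and let $\vartheta'=-(k^2\sin^2\vartheta+\varepsilon^2)^{1/2}$ on $[\frac12,1]$. Here $\varepsilon>0$ is fixed by
\[
\int_0^\pi(k^2\sin^2t+\varepsilon^2)^{-1/2}\dd t=\tfrac16 .
\]
Then $\vartheta(1)=0$ and $m_\vartheta\in\mathcal A_R$. Using $\sin t\ge2t/\pi$ on $[0,\pi/2]$, we get $\varepsilon\le k/\sinh(k/6\pi)$, read as $6\pi$ when $k=0$.

On $[\frac12,1]$ the functions $\vartheta'$ and $\sin^2\vartheta$ are symmetric about $r=\frac34$. Hence $\int_0^1r|\vartheta'|\sin^2\vartheta\dd r=9\pi/8$, and by the choice of $\kappa_c$,
\[
\frac{E_c(m_\vartheta)}{2\pi}=\frac34\int_{1/2}^1\big(|\vartheta'|-k|\sin\vartheta|\big)^2\dd r+\int_{1/2}^1\frac{\sin^2\vartheta}r\dd r
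\le\frac38\varepsilon^2+\min\Big\{1,\frac{12}k\Big\}.
\]
Thus
\[
E(m_\vartheta)\le\frac{C_1}{1+k}-\frac92\pi^2(\kappa-\kappa_c)
\]
with a universal $C_1$. For $C\ge4$ the hypothesis gives
\[
(1+k)(\kappa-\kappa_c)\ge\frac4\pi(1+k)\big(\sqrt{k^2+C}-k\big)\ge\frac4\pi\sqrt C .
\]
If $C$ is large enough, it follows that $E(m_\vartheta)<-2\pi^2(\kappa-\kappa_c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nocal}]
Suppose that $c\le4b^2$. Then $U\equiv c$ is a weight, so $Z_U\ge0$ and $2v\ge v+w\ge W$. By \eqref{eq:balance},
\[
\int_0^RZ_U\dd r=2\int_0^\pi W\dd t-\pi\kappa\le2\pi\sqrt c+|\delta| .
\]
As in \eqref{eq:ZU}, we have $Z-Z_U\le2w(W-\sin\theta)\le2v\sqrt c$. Since $\int_0^Rv\dd r=\pi$, Lemma \ref{lem:Z} gives $0.4R^{-2}\le4\pi\sqrt c+|\delta|$. Hence $\sqrt c\ge1/(34R^2)$, and
\[
R=\int_0^\pi\frac{\dd t}v\le2\int_0^\pi\frac{\dd t}{\sqrt{\sin^2t+c}}\le2\pi\operatorname{arsinh}(34R^2).
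\]
This is false for $R\ge100$. So $c>4b^2$.

Now assume that \eqref{eq:cal} holds, with equality for $m_\theta$. Testing with large anticonformal gradients gives $\eta\ge-1$. At a fixed point $x$, evaluate the difference of the two sides of \eqref{eq:cal} at the value $m_\theta(x)$ and the gradient $\lambda\nabla m_\theta(x)$, $\lambda\in\R$. The result is a nonnegative polynomial in $\lambda$ of degree at most two that vanishes at $\lambda=1$. Its constant term therefore equals its coefficient of $\lambda^2$.

At $x=0$ this gives $C_0=2b^2(1-\eta(e_3))\le4b^2$. As $x\to\partial B_R$ it gives $C_0=c$. This contradicts $c>4b^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bms} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\Sph$, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

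\bibitem{bbh} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{by} A. N. Bogdanov and D. A. Yablonskii, Thermodynamically stable ``vortices'' in magnetically ordered crystals. The mixed state of magnets, \emph{Sov. Phys. JETP} 68 (1989), 101--103.

\bibitem{bh} D. Bucur and A. Henrot, A new isoperimetric inequality for elasticae, \emph{J. Eur. Math. Soc.} 19 (2017), 3355--3376.

\bibitem{chakerian} G. D. Chakerian, An inequality for closed space curves, \emph{Pacific J. Math.} 12 (1962), 53--57.

\bibitem{clwy} H.-G. Chen, Y. Liu, J. Wei and W. Yang, On Brezis' open problem 2.2, arXiv:2608.15957.

\bibitem{dmss} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, Uniqueness and radial symmetry of magnetic skyrmions, arXiv:2611.02141.

\bibitem{duan} X. Duan, Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy, arXiv:2610.39651.

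\bibitem{fkn} V. Ferone, B. Kawohl and C. Nitsch, The elastica problem under area constraint, \emph{Math. Ann.} 365 (2016), 987--1015.

\bibitem{hurwitz} A. Hurwitz, Sur quelques applications g\'eom\'etriques des s\'eries de Fourier, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 19 (1902), 357--408.

\bibitem{in} R. Ignat and L. Nguyen, Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$, arXiv:2609.35398.

\bibitem{li} X. Li, Global minimality and local stability of chiral skyrmions, arXiv:2611.35580.

\bibitem{melcher} C. Melcher, Chiral skyrmions in the plane, \emph{Proc. R. Soc. A} 470 (2014), 20140394.

\bibitem{mironescu} P. Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale, \emph{C. R. Acad. Sci. Paris S\'er. I} 323 (1996), 593--598.

\bibitem{mmss} A. Monteil, C. B. Muratov, T. M. Simon and V. V. Slastikov, Magnetic skyrmions under confinement, \emph{Comm. Math. Phys.} 404 (2023), 1571--1605.

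\bibitem{mss} C. B. Muratov, T. M. Simon and V. V. Slastikov, Existence of higher degree minimizers in the magnetic skyrmion problem, \emph{Arch. Ration. Mech. Anal.} (2025); arXiv:2409.07205.

\bibitem{rt} S. Rohart and A. Thiaville, Skyrmion confinement in ultrathin film nanostructures in the presence of Dzyaloshinskii--Moriya interaction, \emph{Phys. Rev. B} 88 (2013), 184422.

\bibitem{su} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\end{thebibliography}

\end{document}
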